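# A short proof of sharp well-posedness for the Korteweg–de Vries equation in Fourier–Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapouto, Correia, and Ramos recently determined, up to endpoints, the Fourier–Lebesgue spaces in which the Korteweg–de Vries equation (KdV) on the line is analytically well-posed. They also showed that a gauged form of KdV remains well-posed below the $H^{-1}$-scale. We give a short proof of their theorem, for the same gauge, the same gauged equation, and all $2\le p\le\infty$. The gauged equation is obtained from the product rule and a geometric series. It is solved with three product estimates, each of which follows from Hölder's inequality and an elementary computation. The two ill-posedness statements are proved for real-valued solutions.

## 1. Introduction

### 1.1. Korteweg–de Vries equation

The subject of this paper is the Cauchy problem for real-valued solutions of
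$$
\partial_tu+\partial_x^3u=\partial_x(u^2),\qquad x\in\mathbb R, \tag{KdV}
$$
with data in the Fourier–Lebesgue space $\mathcal FL^{s,p}$, whose norm is
$$
\|f\|_{s,p}=\|\langle\xi\rangle^s\widehat f\|_{L^p(\mathbb R)}.
$$
The equation is preserved by the scaling $S_\lambda u(t,x)=\lambda^2u(\lambda^3t,\lambda x)$. Under this scaling, $\mathcal FL^{s,p}$ is critical when $s=-1-\frac1p$, and it behaves like $H^{-1}$ when $s=-\frac12-\frac1p$.

The case $p=2$ is well understood. Following Bourgain [1], Kenig, Ponce, and Vega [11] solved (KdV) by contraction in $H^s$ for $s>-\frac34$. Christ, Colliander, and Tao [4] reached the endpoint and showed that the real flow is not uniformly continuous for $-1\le s<-\frac34$; the complex case is in [12]. Killip and Vişan [13] constructed a continuous flow in $H^{-1}$, and Molinet [17] showed that there is none below it. For $p>2$, Grünrock [8] proved well-posedness in a range lying above the $H^{-1}$-scale. Chapouto, Correia, and Ramos [2] then obtained the following result.

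**Theorem 1.1** ([2, Theorem 1.1]). *Let $2\le p\le\infty$.*

(i) *(KdV) is analytically locally well-posed in $\mathcal FL^{s,p}$ when*
$$
s>\max\{-\tfrac12-\tfrac1p,\,-1+\tfrac1{2p}\}. \tag{1.1}
$$

(ii) *When $s<-\frac12-\frac1p$, the flow has no continuous extension to $\mathcal FL^{s,p}$.*

(iii) *When $p<\infty$ and $s<-1+\frac1{2p}$, the flow is not locally uniformly continuous in $\mathcal FL^{s,p}$.*

(iv) *The gauge transform $\mathcal G$ and the equation ($\mathcal G$-KdV), defined below, have the following properties.*

- (a) *For small data in $\mathcal FL^{s',p}$ with $s'$ large, $u$ solves (KdV) if and only if $\mathcal G[u]$ solves ($\mathcal G$-KdV).*
- (b) *($\mathcal G$-KdV) is analytically well-posed for small data in $\mathcal FL^{s,p}$ when $s>-1+\frac1{2p}$.*

Our purpose is to give a shorter proof of this theorem. Parts (i), (ii)–(iii), (iv)(a), and (iv)(b) are made precise in Theorem 1.3, Proposition 5.3, Proposition 5.2, and Theorem 1.2, respectively.

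### 1.2. Gauged KdV equation

Let $\Pi$ and $J$ be the Fourier multipliers with symbols $\mathbf 1_{|\xi|\le1}$ and $\mathbf 1_{|\xi|>1}/(i\xi)$, so that $J\partial_x=1-\Pi$. Given $z$, we write
$$
\ell=\Pi z,\qquad q=Jz,\qquad\text{so that}\quad z=\ell+q_x .
$$
The gauge transform $\mathcal G$ of [2] is the inverse, near the origin, of
$$
\mathcal M[z]=z+\tfrac13q^2 .
$$
Set
$$
F=\ell^2+2\ell q_x+\tfrac29(q^3)_x,\qquad
E=\tfrac23\big(q\,\Pi F+\ell_xq^2-\ell^2q\big),\qquad
K_qh=\tfrac23\,q\,Jh .
$$
The gauged equation is
$$
\partial_tz+\partial_x^3z=\mathcal N(z):=F_x+\sum_{k\ge0}(-K_q)^kE. \tag{$\mathcal G$-KdV}
$$
It coincides with the equation of [2]; see Remark 2.3. We denote by $\mathcal N_j$, $j\ge2$, the part of $\mathcal N$ of degree $j$. For a *solution* on $(0,T)$ we only require that $\sum_j\mathcal N_j(z)$ converge to $\partial_tz+\partial_x^3z$ in distributions.

We use the Fourier restriction norms
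$$
\|z\|_{X^{s,b}_{p,\tilde p}}=\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^b\,\widehat z(\tau,\xi)\|_{L^p_\xi L^{\tilde p}_\tau}.
$$
We abbreviate $X^{s,b}=X^{s,b}_{p,p}$ and write $X^{s,b}(0,T)$ for the space of restrictions to $(0,T)$. Finally, let
$$
\theta=0\quad\text{if }p<\infty,\qquad\theta=\tfrac14\min(s+1,1)\quad\text{if }p=\infty .
$$

**Theorem 1.2.** *Let $2\le p\le\infty$, $s>-1+\frac1{2p}$, $\frac1{p'}<b\le1+\theta$, and $T>0$. There is $\delta>0$ such that, whenever $\|z_0\|_{s,p}<\delta$, ($\mathcal G$-KdV) has a solution $z=\Theta[z_0]\in X^{s,b}(0,T)$ with $z(0)=z_0$ and norm $\lesssim\|z_0\|_{s,p}$. The series $\sum_j\mathcal N_j(z)$ converges absolutely in $X^{s,\theta}(0,T)$, Duhamel's formula holds, and $\Theta$ is analytic. If in addition $z_0\in\mathcal FL^{s',p}$ with $s'>s$, then $z\in X^{s',b}(0,T)$. Moreover:*

(i) *If $p<\infty$, then $z\in C([0,T];\mathcal FL^{s,p})$, and $z$ is unique in $X^{s,b}(0,T)$.*

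(ii) *If $p=\infty$, then $e^{t\partial_x^3}z\in C([0,T];\mathcal FL^{s,\infty})$. For suitable $\beta=1-$ and $\tilde\beta=0+$, the solution is unique in the larger space $X^{s,\beta}_{\infty,\infty}(0,T)\cap X^{s,\tilde\beta}_{\infty,1}(0,T)$.*

### 1.3. From gauged KdV back to KdV

Let $B_R$ be the open ball of radius $R$ about $0$ in $\mathcal FL^{s,p}$, and let $\Theta$ be the solution map above for $T=1$.

**Theorem 1.3.** *Let $2\le p\le\infty$, assume (1.1), and let $R>0$. For some $\lambda>0$ and $T=\lambda^3$, the map*
$$
\widetilde\Theta=S_\lambda^{-1}\circ\mathcal M\circ\Theta\circ\mathcal G\circ S_\lambda:\ B_R\to L^\infty([0,T];\mathcal FL^{s,p})
$$
*is analytic and agrees with the (KdV) flow on smooth data.*

(i) *If $p<\infty$, it takes values in $C([0,T];\mathcal FL^{s,p})$ and is the only continuous extension of that flow.*

(ii) *If $p=\infty$, then $e^{t\partial_x^3}\widetilde\Theta[u_0]\in C([0,T];\mathcal FL^{s,\infty})$.*

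### 1.4. Overview of the method

In [2], and in the sequel [3] on the Novikov–Veselov equation, the gauged equation comes from an infinite normal form expansion indexed by trees. For KdV, two rounds of cancellations follow. Four families of terms are then estimated at $p=2$ and at $p=\infty$, using Morse's lemma, and the results are interpolated. A frequency truncation is needed to return to (KdV). We replace these steps by three observations.

1. Substituting $u=\mathcal M[z]$ in (KdV) gives a polynomial identity in which the operator $1+K_q$ acts on $\partial_tz+\partial_x^3z$. Inverting this operator gives ($\mathcal G$-KdV). The same identity gives the equivalence of the two equations.

2. All terms of high degree arise by iterating the single linear operator $K_q$. Its bound uses no dispersion.

3. The only substantial estimate left is for a product of three functions. For every $p$, Hölder's inequality reduces it to the area of one planar set, which we bound by slicing. At $p=\infty$ the estimate has room to spare, so we can take $b>1$ and avoid a second norm in the iteration.

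### 1.5. Connection with the Miura map and earlier work

It is noted in [2] that $\mathcal M$ becomes the Miura map [16] when the frequency cutoff is removed. Our identity is a variant of the computation behind the generalized Miura transform of Christ, Colliander, and Tao [4]. They take $\ell$ and $q$ as independent unknowns in a system. Here both come from one function, and this constraint produces the geometric series. The identity is specific to KdV, and we do not address the other dispersion relations discussed in [2].

For $p<\infty$, our trilinear estimate is a variant of the one of Grünrock and Vega [9], which also covers the endpoint regularity. We prove what we need directly. The reduction by Hölder's inequality goes back to [11], appears in [9], and is a simple case of the frequency-restricted estimates of [5]. The linear estimates are of the standard kind found in [6, 7].

The mechanism for Theorem 1.1(ii) is Molinet's [17], as in [2], but the limit is now identified by Theorem 1.2. For (iii), the breathers used in [2, 12] belong to the focusing modified KdV equation. To obtain real solutions of (KdV), we follow [4] instead and approximate the defocusing equation by the cubic Schrödinger equation, whose small-dispersion limit is explicit. The error estimate is of the type in [14]; see also [18].

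### 1.6. Organization and notation

Section 2 derives the gauged equation, Section 3 sets up the function spaces, and Section 4 proves the product estimates. The main results are proved in Section 5.

We write $\mathcal L=\partial_t+\partial_x^3$, $r=p'\in[1,2]$, and $\sigma=s+1$, and we suppress factors of $2\pi$. Analyticity refers to the extension of the maps to complex-valued data.

We use two classical facts without proof. First, multiplication by a function in $H^a(\mathbb R)$, $a>\frac12$, is bounded on $H^c$ for $|c|\le a$. Second, for Schwartz data, the real KdV equation, the real defocusing modified KdV equation, and the defocusing cubic Schrödinger equation on $\mathbb R$ have unique global smooth solutions with values in the Schwartz class; see [10, 15] and [4, Section 1].

## 2. Derivation of the gauged equation

In this section, $I$ is a compact time interval and $0<\varepsilon\le\frac12$.

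**Lemma 2.1.** *If $z\in C(I;H^4)\cap C^1(I;H^{\varepsilon-1/2})$ and $u=\mathcal M[z]$, then*
$$
\mathcal Lu-\partial_x(u^2)=(1+K_q)(\mathcal Lz-F_x)-E. \tag{2.1}
$$

*Proof.* Since $q\in C^1(I;H^{\varepsilon+1/2})$, the product rule gives $\mathcal L(q^2)=2q\mathcal Lq+3\partial_x(q_x^2)$. Hence $\mathcal Lu=(1+K_q)\mathcal Lz+\partial_x(q_x^2)$. Expanding $u^2$, we find
$$
\mathcal Lu-\partial_x(u^2)=(1+K_q)\mathcal Lz-\partial_x\big(\ell^2+2\ell q_x+\tfrac23zq^2+\tfrac19q^4\big). \tag{2.2}
$$
The last bracket equals $F+\frac23\ell q^2+\frac19q^4$. Moreover,
$$
\partial_x\big(\tfrac23\ell q^2+\tfrac19q^4\big)=\tfrac23\ell_xq^2+\tfrac23q\,(F-\ell^2)=K_qF_x+E,
$$
because $F=JF_x+\Pi F$. This proves (2.1). ∎

**Lemma 2.2.** *Let $s>-1$. If $z\in C(I;H^4)$ solves ($\mathcal G$-KdV) and $\sup_I\|z(t)\|_{s,p}$ is small enough, then $\mathcal M[z]\in C(I;H^4)$ solves (KdV).*

*Proof.* Take $\varepsilon<\sigma$. Hölder's inequality gives $\|q\|_{H^{\varepsilon-1/2}}\lesssim\|z\|_{s,p}$, and so
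$$
\|K_qh\|_{H^{\varepsilon-1/2}}\lesssim\|q\|_{H^{\varepsilon-1/2}}\|Jh\|_{H^{\varepsilon+1/2}}\lesssim\|z\|_{s,p}\|h\|_{H^{\varepsilon-1/2}}.
$$
Thus the series in ($\mathcal G$-KdV) converges absolutely in $C(I;H^{\varepsilon-1/2})$ to $(1+K_q)^{-1}E$. It follows that $z\in C^1(I;H^{\varepsilon-1/2})$ and that the right-hand side of (2.1) vanishes. ∎

**Remark 2.3.** Since $1+K_q$ is invertible, the requirement that $\mathcal M[z]$ solve (KdV) determines $\mathcal Lz$. Hence ($\mathcal G$-KdV) agrees degree by degree with the equation derived in [2]. Explicitly, apply $\sum_k(-K_q)^k\partial_x$ to the bracket in (2.2). The terms of Types I–II in [2] come from $\ell^2+2\ell q_x$, those of Type III from $\frac23zq^2$, and those of Type IV from $\frac19q^4$.

## 3. Functional framework

### 3.1. Fourier restriction spaces

Fix $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and let $\psi_T=\psi(\cdot/T)$.

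**Lemma 3.1.** *Let $\frac1r<b\le2$.*

(i) *If $z\in X^{s,b}$, then $e^{t\partial_x^3}z\in C(\mathbb R;\mathcal FL^{s,p})$ and $\sup_t\|z(t)\|_{s,p}\lesssim\|z\|_{X^{s,b}}$.*

(ii) *For every $T>0$,*
$$
\Big\|\psi_T\Big(e^{-t\partial_x^3}f+\int_0^te^{-(t-t')\partial_x^3}G(t')\,dt'\Big)\Big\|_{X^{s,b}}\le C_T\big(\|f\|_{s,p}+\|G\|_{X^{s,b-1}}\big).
$$

(iii) *If $\frac1r<b_1<b\le1$ and $T\le1$, then*
$$
\big\|\psi_T\big(z-e^{-t\partial_x^3}z(0)\big)\big\|_{X^{s,b_1}}\lesssim T^{b-b_1}\|z\|_{X^{s,b}}.
$$

*Proof.* After conjugating by $e^{t\partial_x^3}$ and fixing $\xi$, these are statements about scalar functions of $t$, with norm $|g|_b=\|\langle\tau\rangle^b\widehat g\|_{L^p}$. By Hölder's inequality, $\|\widehat g\|_{L^1}\lesssim|g|_b$ and
$$
|g(t)-g(t')|\lesssim\|(e^{it\tau}-e^{it'\tau})\langle\tau\rangle^{-b}\|_{L^r}\,|g|_b .
$$
Since $r<\infty$ and $br>1$, dominated convergence gives (i).

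In (ii), the free term is immediate. The Fourier transform of $h=\psi_T\int_0^tg$ satisfies
$$
|\widehat h(\tau)|\lesssim\int\frac{|\widehat\psi_T(\tau-\mu)-\widehat\psi_T(\tau)|}{|\mu|}|\widehat g(\mu)|\,d\mu
\le C_T\int\big(\langle\tau-\mu\rangle^{-4}+\langle\tau\rangle^{-4}\big)\frac{|\widehat g(\mu)|}{\langle\mu\rangle}\,d\mu .
$$
For the first term, use $\langle\tau\rangle^b\lesssim\langle\tau-\mu\rangle^2\langle\mu\rangle^b$ and Young's inequality. For the second, use $\|\langle\mu\rangle^{-1}\widehat g\|_{L^1}\lesssim|g|_{b-1}$. This gives $|h|_b\le C_T|g|_{b-1}$.

For (iii), take $g=v'$, so that $h=\psi_T(v-v(0))$. Rescaling the case $T=1$ of the last bound gives
$$
\|\langle T\tau\rangle^{b_1}\widehat h\|_{L^p}\lesssim T\|\langle T\tau\rangle^{b-1}\widehat g\|_{L^p}.
$$
Since $T\langle\tau\rangle\le\langle T\tau\rangle$ and $b\le 1$, we conclude that $T^{b_1}|h|_{b_1}\lesssim T^b|v|_b$. ∎

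The group $e^{t\partial_x^3}$ is strongly continuous on $\mathcal FL^{s,p}$ for $p<\infty$. It is also strongly continuous as a family of maps from $\mathcal FL^{s,\infty}$ to $\mathcal FL^{s-\varepsilon,\infty}$, for any $\varepsilon>0$. Part (i) therefore gives continuity of $z$ itself in these spaces.

### 3.2. Reduction to frequency-restricted estimates

Let $\mathcal B$ be a $k$-linear operator with spatial symbol $a(\xi_1,\dots,\xi_k)$, defined by convolution on the Fourier side. Given $s_0,\dots,s_k$, put
$$
\xi=\sum_j\xi_j,\qquad\Phi=\sum_j\xi_j^3-\xi^3,\qquad m=|a|\,\langle\xi\rangle^{s_0}\prod_{j\ge1}\langle\xi_j\rangle^{-s_j}.
$$
Integrals in the $\xi_j$ are taken with $\xi$ fixed.

**Lemma 3.2.** *Let $b>\frac1r$ and $0\le\theta\le b$.*

(i) *Suppose that $\sup_\xi\int m^r\,\mathbf 1_{|\Phi-\alpha|\le1}\lesssim\langle\alpha\rangle^{-\theta r}$ for all $\alpha\in\mathbb R$. Then $\mathcal B:\prod_jX^{s_j,b}\to X^{s_0,\theta}$ is bounded.*

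(ii) *Suppose that $k=2$ and $\sup_\xi\int(m\langle\Phi\rangle^\theta)^r<\infty$. Then $\mathcal B:X^{s_1,b}\times X^{s_2,\theta}\to X^{s_0,\theta}$ is bounded.*

*Proof.* Let $\mu=\tau-\xi^3$ and $\mu_j=\tau_j-\xi_j^3$, so that $\mu-\Phi=\sum_j\mu_j$. Apply Hölder's inequality in the convolution variables and then take the $L^p_{\tau,\xi}$ norm. The $r$-th power of the norm of $\mathcal B$ on $\prod_jX^{s_j,b_j}$ is at most
$$
\sup_{\tau,\xi}\ \langle\mu\rangle^{\theta r}\int_{\sum\tau_j=\tau,\ \sum\xi_j=\xi}m^r\prod_j\langle\mu_j\rangle^{-b_jr}. \tag{3.1}
$$
We use the inequality
$$
\int\langle x-y\rangle^{-c}\langle y\rangle^{-d}\,dy\lesssim\langle x\rangle^{-d}\qquad(c>1,\ 0\le d\le c),
$$
and its analogue for sums. Both follow by splitting at $|y|=|x|/2$.

In case (i), integrating in the $\tau_j$ bounds the expression in (3.1) by
$$
\langle\mu\rangle^{\theta r}\int m^r\langle\mu-\Phi\rangle^{-br}\lesssim\langle\mu\rangle^{\theta r}\sum_{n\in\mathbb Z}\langle\mu-n\rangle^{-br}\langle n\rangle^{-\theta r}\lesssim1 .
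$$
In case (ii), it bounds that expression by $\langle\mu\rangle^{\theta r}\int m^r\langle\mu-\Phi\rangle^{-\theta r}\lesssim\int m^r\langle\Phi\rangle^{\theta r}$. ∎

Multiplication by a smooth cutoff in $t$ commutes with $\mathcal B$ in each argument. Hence these bounds pass to the spaces restricted in time.

**Remark 3.3** (Higher regularity). Let $k>0$ and $\Omega(\xi)=(1+|\xi|/\Lambda)^k$. Then $\Omega(\xi+\xi')\le\Omega(\xi)\Omega(\xi')$. Our multilinear estimates involve only absolute values of Fourier transforms, and the linear ones hold for each fixed $\xi$. They all remain valid, *with the same constants*, when every norm carries the additional weight $\Omega$.

For any $\varepsilon>0$, we have $\Omega\le(1+\varepsilon)^k+C_\varepsilon\Lambda^{-k}|\xi|^k$. So if $f\in\mathcal FL^{s+k,p}$, its weighted $\mathcal FL^{s,p}$ norm tends to $\|f\|_{s,p}$ as $\Lambda\to\infty$. Consequently, a contraction argument requiring $\|f\|_{s,p}<\delta$ can be repeated in the weighted spaces for large $\Lambda$. It yields the same fixed point, now with $k$ more derivatives.

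## 4. Multilinear estimates

Throughout this section, $\sigma=s+1>\frac1{2p}$, $b>\frac1r$, and $\theta$ is as in Subsection 1.2. We set $\gamma=\sigma-3\theta$. Note that $3\theta<1$, $\gamma>0$, and $\gamma>s$.

**Proposition 4.1.** *The following estimates hold:*
$$
\|w_1w_2w_3\|_{X^{\sigma+1,\theta}}\lesssim\prod_{j=1}^3\|w_j\|_{X^{\sigma,b}}, \tag{4.1}
$$
$$
\|(\Pi w_1)\,w_2\|_{X^{s+1,\theta}}\lesssim\|w_1\|_{X^{s,b}}\|w_2\|_{X^{s,b}}, \tag{4.2}
$$
$$
\|wh\|_{X^{\gamma,\theta}}\lesssim\|w\|_{X^{\sigma,b}}\|h\|_{X^{\gamma+1,\theta}}. \tag{4.3}
$$

We will use one slicing principle. Fix $\xi$ and all the frequencies except $\xi_i$ and $\xi_j$. Then $\Phi$ is a polynomial of degree at most two in $\xi_i$, with derivative $3(\xi_i^2-\xi_j^2)$. It has at most two intervals of monotonicity, so for every $D>0$,
$$
\big|\{\xi_i:\ |\Phi-\alpha|\le1,\ |\xi_i^2-\xi_j^2|\ge D\}\big|\lesssim D^{-1}. \tag{4.4}
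$$

### 4.1. The area of a resonant strip

**Lemma 4.2.** *Fix $\xi,\alpha\in\mathbb R$ and dyadic numbers $N_1\ge N_2\ge N_3\ge1$, and let $N_0=\langle\xi\rangle$. Let $S$ be the subset of the plane $\xi_1+\xi_2+\xi_3=\xi$ on which*
$$
|\xi_1|\ge|\xi_2|\ge|\xi_3|,\qquad N_j\le\langle\xi_j\rangle<2N_j,\qquad|\Phi-\alpha|\le1 .
$$
*If $S$ is nonempty, then $N_1\sim\max(N_0,N_2)$, $\langle\alpha\rangle\lesssim N_1^3$, and*
$$
|S|\lesssim N_0^{-1/2}N_1^{-3/2}(N_2N_3)^{1/2}\log(2N_2). \tag{4.5}
$$

*Proof.* The first two claims are clear, and so is (4.5) when $N_1\lesssim1$. Assume that $N_1$ is large.

**Case 1: $N_2\ll N_1$.** Here $N_0\sim N_1$ and $\xi_1^2-\xi_2^2\sim N_1^2$. Fixing $\xi_3$ and using (4.4), we get $|S|\lesssim N_3N_1^{-2}$, which suffices.

**Case 2: $N_2\sim N_1$ and $N_3\ll N_0$.** Here $|\xi|\sim N_0$ and $\xi_1^2-\xi_3^2\sim N_1^2$. By (4.4), each slice with $\xi_2$ fixed has length $\lesssim N_1^{-2}$. Moreover,
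$$
\Phi=3\xi\,(\xi_2-\xi/2)^2-\tfrac34\xi^3+O(N_1^2N_3).
$$
Thus $(\xi_2-\xi/2)^2$ lies in an interval of length $O(N_1^2N_3/N_0)$, and $\xi_2$ lies in a set of measure $O(N_1(N_3/N_0)^{1/2})$. Hence $|S|\lesssim N_1^{-1}(N_3/N_0)^{1/2}$, as required.

**Case 3: $N_2\sim N_1$ and $N_3\gtrsim N_0$.** It is enough to show that $|S|\lesssim N_1^{-1}\log N_1$. For suitable signs $e_1,e_3\in\{\pm1\}$,
$$
|\xi-(1+e_1+e_3)\xi_2|\le|\xi_1-e_1\xi_2|+|\xi_3-e_3\xi_2|=|\xi_1|-|\xi_3| .
$$
Let $d(\xi_2)$ be the distance from $\xi_2$ to $\{-\xi,\xi,\xi/3\}$. Since $1+e_1+e_3\in\{-1,1,3\}$, we obtain $\xi_1^2-\xi_3^2\gtrsim N_1d(\xi_2)$. By (4.4),
$$
|S|\lesssim\int_{|\xi_2|\lesssim N_1}\min\Big(N_1,\frac1{N_1d(\xi_2)}\Big)\,d\xi_2\lesssim\frac{\log N_1}{N_1}.\qquad∎
$$

### 4.2. Proof of Proposition 4.1

**The estimate (4.1).** We apply Lemma 3.2(i) with $m=\langle\xi\rangle^{1+\sigma}\prod_j\langle\xi_j\rangle^{-\sigma}$. By symmetry, we may order the frequencies as in Lemma 4.2. The assumption $\sigma>\frac1{2p}$ says that $\sigma r=\frac{r-1}2+\eta$ with $\eta>0$. By (4.5) and $N_0\lesssim N_1$,
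$$
\int_Sm^r\lesssim N_0^{r+\sigma r}(N_1N_2N_3)^{-\sigma r}|S|
\lesssim\Big(\frac{N_2N_3}{N_1^2}\Big)^{1-r/2}(N_2N_3)^{-\eta}\log(2N_2).
$$
The first factor on the right is at most $1$, and $N_1$ takes $O(1)$ values once $\xi$ and $N_2$ are given. The dyadic sum is therefore bounded, which settles the case $p<\infty$.

If $p=\infty$, then $r=1$ and $\eta=\sigma$. Since $\frac{3\theta}2\le\frac12$ and $\langle\alpha\rangle\lesssim N_1^3$, the first factor is at most
$$
(N_2N_3/N_1^2)^{3\theta/2}\lesssim\langle\alpha\rangle^{-\theta}(N_2N_3)^{3\theta/2}.
$$
As $\frac{3\theta}2<\sigma$, the sum is $O(\langle\alpha\rangle^{-\theta})$.

**The estimate (4.2).** Here $m\lesssim\langle\xi\rangle\mathbf 1_{|\xi_1|\le1}$, and $|\xi_1^2-\xi_2^2|\sim\xi^2$ when $|\xi|\ge4$. By (4.4),
$$
\int m^r\mathbf 1_{|\Phi-\alpha|\le1}\lesssim\langle\xi\rangle^{r-2},
$$
and the integral vanishes unless $\langle\alpha\rangle\lesssim\langle\xi\rangle^2$. It is thus $O(1)$ for all $p$, and $O(\langle\alpha\rangle^{-1/2})$ for $p=\infty$. Lemma 3.2(i) applies.

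**The estimate (4.3).** Let $N$ and $n$ be the larger and the smaller of $\langle\xi_1\rangle,\langle\xi_2\rangle$. Since $\langle\Phi\rangle\lesssim N^3$,
$$
m\langle\Phi\rangle^\theta\lesssim N^\sigma\langle\xi_1\rangle^{-\sigma}\langle\xi_2\rangle^{-1-\gamma}\le n^{-1-\gamma}.
$$
The last step is an equality if $N=\langle\xi_1\rangle$. If $N=\langle\xi_2\rangle$, it follows from $N^{3\theta-1}\le n^{3\theta-1}$. The function $n^{-1-\gamma}$ is bounded in $L^r(d\xi_1)$ uniformly in $\xi$, so Lemma 3.2(ii) applies. ∎

## 5. Proof of the main results

### 5.1. Properties of the gauge transform

**Lemma 5.1.** *Let $s>-\frac12-\frac1p$. Then*
$$
\|Jf\,Jg\|_{s+\frac14,p}\lesssim\|f\|_{s,p}\|g\|_{s,p}. \tag{5.1}
$$
*The map $\mathcal M$ is analytic on $\mathcal FL^{s,p}$ and has an analytic inverse $\mathcal G$ near $0$. On a neighborhood of $0$ independent of $s'$, both maps preserve membership in $\mathcal FL^{s',p}$ for every $s'>s$.*

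*Proof.* Suppose first that $s<-\frac14-\frac1p$. Then $\langle\xi\rangle^{s+1/4}\in L^p$, so the left-hand side of (5.1) is
$$
\lesssim\|\widehat{Jf}*\widehat{Jg}\|_{L^\infty}\le\|Jf\|_{L^2}\|Jg\|_{L^2}.
$$
Since $s+1>\frac12-\frac1p$, Hölder's inequality gives $\|Jf\|_{L^2}\lesssim\|f\|_{s,p}$. Larger $s$ follow by inserting the weight of Remark 3.3 with $\Lambda=1$.

For small $u$, (5.1) shows that $z\mapsto u-\frac13(Jz)^2$ is an analytic contraction of a small ball. Its fixed point is $\mathcal G[u]$. The last claim follows from (5.1) for $\mathcal M$ and from Remark 3.3 for $\mathcal G$. ∎

### 5.2. Local well-posedness

*Proof of Theorem 1.2.* **Step 1. The nonlinearity.** Write $\|z\|=\|z\|_{X^{s,b}}$. The norms of $q,\ell,\ell_x$ in $X^{\sigma,b}$, and that of $q_x$ in $X^{s,b}$, are all $\lesssim\|z\|$. By (4.2) and (4.1),
$$
\|F\|_{X^{s+1,\theta}}\lesssim\|z\|^2+\|z\|^3 .
$$
The same bound holds for $\Pi F$ in $X^{\gamma+1,\theta}$. Apply (4.3) to $q\,\Pi F$ and $q\,Jh$, and (4.1) to $\ell_xq^2$ and $\ell^2q$. This gives
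$$
\|E\|_{X^{\gamma,\theta}}\lesssim\|z\|^3+\|z\|^4,\qquad\|K_qh\|_{X^{\gamma,\theta}}\lesssim\|z\|\,\|h\|_{X^{\gamma,\theta}} .
$$
These bounds hold equally with a different function in each factor. Since $\gamma>s$, we conclude that
$$
\|\mathcal N_j(z_1,\dots,z_j)\|_{X^{s,\theta}}\le C^j\prod_{i=1}^j\|z_i\|,\qquad j\ge2 .
$$
Hence $\mathcal N$ is analytic from a small ball of $X^{s,b}$ to $X^{s,\theta}\subset X^{s,b-1}$. On that ball,
$$
\|\mathcal N(z)-\mathcal N(\tilde z)\|_{X^{s,\theta}}\lesssim(\|z\|+\|\tilde z\|)\,\|z-\tilde z\|. \tag{5.2}
$$

**Step 2. Existence.** By Lemma 3.1(ii) and (5.2), for small $\delta$ the map
$$
z\mapsto\psi_T\Big(e^{-t\partial_x^3}z_0+\int_0^te^{-(t-t')\partial_x^3}\mathcal N(z)(t')\,dt'\Big)
$$
is a contraction of the ball of radius $2C_T\delta$ in $X^{s,b}$. It preserves real-valuedness and is analytic in $(z_0,z)$. Its fixed point is therefore real for real data, depends analytically on $z_0$, and has norm at most $2C_T\|z_0\|_{s,p}$. Continuity in time follows from Lemma 3.1(i), and higher regularity from Remark 3.3.

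**Step 3. Uniqueness for $p<\infty$.** Let $\tilde z\in X^{s,b}(0,T)$ be any solution with datum $z_0$. Let $t_0$ be the largest time up to which $\tilde z=z$, and suppose that $t_0<T$. Fix $b_1\in(\frac1r,b)$ and let $I=(t_0,t_0+T')$. By Lemma 3.1(ii)–(iii), the norms of $z$ and $\tilde z$ in $X^{s,b_1}(I)$ are at most
$$
C\|z(t_0)\|_{s,p}+o(1)\qquad\text{as }T'\to0 .
$$
They are thus $\lesssim\delta$ for small $T'$. By Step 1 with $b_1$ in place of $b$, both series converge in $X^{s,0}(I)$, so both solutions satisfy Duhamel's formula from $t_0$. Then (5.2) gives
$$
\|z-\tilde z\|_{X^{s,b_1}(I)}\lesssim\delta\,\|z-\tilde z\|_{X^{s,b_1}(I)} .
$$
For small $\delta$, this contradicts the choice of $t_0$.

**Step 4. Uniqueness for $p=\infty$.** Choose $p_1\in[2,\infty)$ and $s_1$ with $-1+\frac1{2p_1}<s_1<s-\frac1{p_1}$. Fix $0<\tilde\beta<b-1$, and take $\beta<1$ so close to $1$ that
$$
b_1:=\frac\beta{p_1'}+\frac{\tilde\beta}{p_1}>\frac1{p_1'} .
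$$
Hölder's inequality in $\tau$ and $\xi$ gives
$$
X^{s,b}_{\infty,\infty}\subset X^{s,\beta}_{\infty,\infty}\cap X^{s,\tilde\beta}_{\infty,1}\subset X^{s_1,b_1}_{p_1,p_1}.
$$
The solution $z$ stays small in $\mathcal FL^{s_1,p_1}$, so Step 3 applies in the last space. ∎

**Proposition 5.2** (Equivalence). *Assume (1.1), and let $s'\ge\max(s,5)$. Let $u_0\in\mathcal FL^{s',p}$ with $\|u_0\|_{s,p}$ small enough, and let $z=\Theta[\mathcal G[u_0]]$. Then $z\in X^{s',b}(0,1)$, and $\mathcal M[z]$ is the unique solution of (KdV) in $C([0,1];H^4)$ with datum $u_0$. In particular, a function $u\in C([0,1];H^4)$ with $u(0)=u_0$ solves (KdV) if and only if $\mathcal G[u(t)]$ is defined on $[0,1]$ and equals the solution $z(t)$ of ($\mathcal G$-KdV).*

*Proof.* By Lemma 5.1 and Theorem 1.2, $z\in X^{s',b}(0,1)\subset C([0,1];H^4)$, and $z(t)$ is small in $\mathcal FL^{s,p}$. By Lemma 2.2, $\mathcal M[z]$ solves (KdV) with datum $u_0$. Any two solutions $u_1,u_2\in C([0,1];H^4)$ satisfy
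$$
\frac d{dt}\|u_1-u_2\|_{L^2}^2=\int\partial_x(u_1+u_2)\,(u_1-u_2)^2\,dx,
$$
so Gronwall's inequality gives uniqueness. Finally, $\mathcal G[\mathcal M[z(t)]]=z(t)$ because $z(t)$ is small. ∎

*Proof of Theorem 1.3.* For $\lambda\le1$, we have
$$
\|S_\lambda u_0\|_{s,p}\le\lambda^{1+\frac1p+\min(s,0)}\|u_0\|_{s,p},
$$
and the exponent is positive. For small $\lambda$, the composition $\widetilde\Theta$ is therefore defined on $B_R$. It is analytic by Lemma 5.1 and Theorem 1.2. It agrees with the smooth flow by Proposition 5.2.

If $p<\infty$, then $z$ and $\mathcal M[z]$ are continuous in time with values in $\mathcal FL^{s,p}$. The extension is unique because Schwartz functions are dense.

If $p=\infty$, then $z\in C_t\mathcal FL^{s-\varepsilon,\infty}$ for small $\varepsilon>0$. By (5.1), $q^2\in C_t\mathcal FL^{s-\varepsilon+1/4,\infty}$. Hence $e^{t\partial_x^3}(z+\frac13q^2)\in C_t\mathcal FL^{s,\infty}$, and this property is preserved by scaling. ∎

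### 5.3. Ill-posedness

**Proposition 5.3.** *Let $2\le p\le\infty$ and $T>0$.*

(i) *If $s<-\frac12-\frac1p$, there are real Schwartz data $u_{0,n}\to0$ in $\mathcal FL^{s,p}$ whose (KdV) solutions do not tend to $0$ in $\mathcal D'((0,T)\times\mathbb R)$.*

(ii) *If $p<\infty$ and $s<-1+\frac1{2p}$, then for every $R>0$ the flow, restricted to real Schwartz data in $B_R$, is not uniformly continuous into $C([0,T];\mathcal FL^{s,p})$.*

*Proof of (i).* Let $\phi\ne0$ be a small real Schwartz function with $\widehat\phi$ supported in $(-\frac12,\frac12)$. For $n\ge2$ and $M=2^n$, set
$$
g_n=\phi\,M^{-1/2}\sum_{k=M+1}^{2M}\cos(knx),\qquad z_{0,n}=\partial_xg_n-\tfrac16\phi^2 .
$$
Then $Jz_{0,n}=g_n$. Also $g_n^2=\phi^2\sum_jc_je^{ijnx}$, with $0\le c_j\le c_0=\frac12$. Hence
$$
u_{0,n}:=\mathcal M[z_{0,n}]=\partial_xg_n+\tfrac13\phi^2\sum_{j\ne0}c_je^{ijnx}.
$$
In each sum, the terms have disjoint Fourier supports. Therefore
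$$
\|\partial_xg_n\|_{s,p}\lesssim n^{s+1}M^{s+\frac12+\frac1p}\to0,\qquad
\Big\|\phi^2\sum_{j\neq0}c_je^{ijnx}\Big\|_{s,p}\lesssim n^s\big\||j|^s\big\|_{\ell^p(j\neq0)}\to0,
$$
and $u_{0,n}\to0$ in $\mathcal FL^{s,p}$.

The first of these bounds, with $(s,p)=(-\frac34,\infty)$, shows that $z_{0,n}\to-\frac16\phi^2$ in $\mathcal FL^{-3/4,\infty}$. By Theorem 1.2 in this space, $z_n=\Theta[z_{0,n}]$ converges to $z=\Theta[-\frac16\phi^2]$ in $X^{-3/4,b}_{\infty,\infty}(0,1)$. All these solutions lie in $C([0,1];H^4)$. By Lemma 2.2, $u_n=\mathcal M[z_n]$ is the (KdV) solution with datum $u_{0,n}$.

Let $\varphi\in C_c^\infty((0,1)\times\mathbb R)$, $q_n=Jz_n$, and $q=Jz$. The Fourier transform of $\varphi(q_n-q)(q_n+q)$ is continuous, and (4.1) with $p=\infty$ bounds its supremum. Evaluating it at the origin, we find
$$
\Big|\iint\varphi\,(q_n^2-q^2)\,dx\,dt\Big|\lesssim_\varphi\|z_n-z\|_{X^{-3/4,b}_{\infty,\infty}(0,1)}\to0 .
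$$
Thus $u_n\to\mathcal M[z]$ in distributions. This limit is continuous in time and equals $-\frac16\phi^2\neq0$ at $t=0$. ∎

*Proof of (ii).* If $s<-1$, the claim follows from (i). We may therefore assume that $0\le\sigma<\frac1{2p}$. In this proof, $q$ denotes a solution of the defocusing modified KdV equation
$$
\mathcal Lq=\tfrac29\partial_x(q^3). \tag{5.3}
$$
Then $u=q_x+\frac13q^2$ solves (KdV), by Miura's identity
$$
\mathcal Lu-\partial_x(u^2)=(\partial_x+\tfrac23q)\big(\mathcal Lq-\tfrac29\partial_x(q^3)\big).
$$

**Step 1. Two envelopes.** Fix real functions $\phi,\chi\in C_c^\infty$ such that $\int\chi=1$ and $\phi=1$ on the support of $\chi$. Given $A\ge1$, let $\kappa_1=1$ and $\kappa_2=(1+1/A)^{1/2}$. For $0<\nu\le1$, let $V_j(\tau,y)$ solve
$$
\partial_\tau V+3i\nu^2\partial_y^2V=\tfrac23i|V|^2V,\qquad V(0)=\kappa_j\phi .
$$
The function $\kappa_j\phi\exp(\frac23i\kappa_j^2\phi^2\tau)$ solves this equation on $[0,A]$ up to an error $O_A(\nu^2)$ in $H^1$. Since $H^1$ is an algebra, Gronwall's inequality shows that $V_j$ converges to it in $C([0,A];H^1)$ as $\nu\to0$. On the support of $\chi$, the two limits at $\tau=A$ are constants at distance $|1-\kappa_2e^{2i/3}|\ge\sin\frac23>\frac12$. We may thus fix $\nu=\nu(A)$ such that
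$$
\Big|\int(V_1-V_2)(A,y)\,\chi(y)\,dy\Big|\ge\tfrac12 . \tag{5.4}
$$

**Step 2. Wave packets.** In this step, constants may depend on $A$ and $\nu$. For small $a>0$, let $q_j$ solve (5.3) with datum $2\kappa_ja\,\phi(\nu ax)\cos x$. We drop the index $j$, put $\tau=a^2t$ and $y=\nu a(x+3t)$, and define
$$
Q=2\operatorname{Re}\big(aV(\tau,y)e^{i(x+t)}-\tfrac1{36}a^3V(\tau,y)^3e^{3i(x+t)}\big).
$$
Up to terms of order $a^4$, both $\mathcal LQ$ and $\frac29\partial_x(Q^3)$ are equal to
$$
2a^3\operatorname{Re}\big(\tfrac23i|V|^2Ve^{i(x+t)}+\tfrac23iV^3e^{3i(x+t)}\big).
$$
The remaining terms are products of powers $a^k$, $k\ge4$, harmonics of $e^{i(x+t)}$, and Schwartz functions of $y$. Hence, on $[0,A/a^2]$, the residual $\mathrm{Res}=\mathcal LQ-\frac29\partial_x(Q^3)$ is $O(a^{7/2})$ in $H^2$. Also $\|Q\|_{W^{3,\infty}}\lesssim a$.

The difference $d=q-Q$ satisfies $\|d(0)\|_{H^2}\lesssim a^{5/2}$ and
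$$
\mathcal Ld=\tfrac23q^2d_x+\tfrac23(2Q+d)Q_xd-\mathrm{Res}.
$$
The $H^2$ energy estimate, with one integration by parts in the first term on the right, gives
$$
\frac d{dt}\|d\|_{H^2}\lesssim(a+\|d\|_{H^2})^2\|d\|_{H^2}+a^{7/2}.
$$
By Gronwall's inequality and a continuity argument, $\|d\|_{H^2}\lesssim a^{3/2}$ on $[0,A/a^2]$. The (KdV) solutions $u_j=\partial_xq_j+\frac13q_j^2$ therefore satisfy
$$
u_j=2\operatorname{Re}\big(iaV_je^{i(x+t)}\big)+O_{L^2}(a^{3/2}).
$$

At time $t_*=A/a^2$, we test against $\varphi(x)=\chi(y)e^{-i(x+t_*)}$, whose $L^2$ norm is $O(a^{-1/2})$. The error term contributes $O(a)$. So does the term containing $\overline V_j$, after an integration by parts. By (5.4), for small $a$,
$$
\Big|\int(u_1-u_2)(t_*)\,\varphi\,dx\Big|\ge\frac1{2\nu}-O(a)\ge\frac1{4\nu}. \tag{5.5}
$$

**Step 3. Rescaling.** From now on, implicit constants are independent of $A$, $\nu$, $N$, and $\rho$. Given $0<\rho\le1$ and $N$ large, set
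$$
\omega=(\rho\nu N^{-\sigma})^p,\qquad a=\frac{\omega}{\nu N}.
$$
Then $\omega\le1$, $Na\le1$, and $a\to0$ as $N\to\infty$. For a Schwartz function $f$, $c\ge0$, and $1\le\tilde p<\infty$, we have
$$
\|f(\omega x)e^{\pm iNx}\|_{c,\tilde p}\lesssim_fN^c\omega^{\frac1{\tilde p}-1}. \tag{5.6}
$$

The solutions $S_Nu_j$ have data $\kappa_jg_x+\frac13\kappa_j^2g^2$, where $g=2Na\,\phi(\omega x)\cos(Nx)$. By (5.6),
$$
\|g_x\|_{s,p}\le\|g\|_{\sigma,p}\lesssim Na\,N^\sigma\omega^{\frac1p-1}=\rho,\qquad
\|g^2\|_{s,p}\le\|g^2\|_{0,p}\lesssim(Na)^2\omega^{\frac1p-1}\le\rho .
$$
The two data thus lie in $B_R$ if $\rho$ is small, and their distance is $\lesssim\rho/A$.

Now consider the time
$$
t_N=\frac{t_*}{N^3}=A\nu^2(\rho\nu)^{-2p}N^{2p\sigma-1}.
$$
It tends to $0$ as $N\to\infty$, because $\sigma<\frac1{2p}$. By (5.6), $\|\varphi(N\cdot)\|_{-s,r}\lesssim N^{-s}\omega^{-1/p}$. By (5.5), the pairing of $(S_Nu_1-S_Nu_2)(t_N)$ with $\varphi(N\cdot)$ has modulus at least $N/(4\nu)$. Consequently,
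$$
\|(S_Nu_1-S_Nu_2)(t_N)\|_{s,p}\gtrsim\nu^{-1}N^{\sigma}\omega^{1/p}=\rho .
$$
We keep $\rho$ fixed, take $A$ arbitrarily large, and then choose $\nu$ and $N$ with $t_N\le T$. This rules out uniform continuity. ∎

Theorems 1.2 and 1.3, together with Propositions 5.2 and 5.3, prove Theorem 1.1.
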